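# Superstring Vacua of 4-dimensional PP-Waves with up to 32 Supercharges

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hikida and Sugawara obtained type II vacua with 8 supercharges by coupling the super Nappi-Witten model $H_4$ to a rational ${\cal N}=2$ superconformal theory with $c=9$. We determine every amount of supersymmetry that vacua of this kind can have, assuming neither rationality nor extended world-sheet supersymmetry. The possible non-zero numbers of supercharges are exactly $2,4,\dots,28$ and $32$. The values 26 and 32 do not occur among the parallelizable NS-NS pp-waves of supergravity. The supersymmetry is limited by the unit $1/K$ of light-cone momentum, through Euler's function $\varphi(K)$. The maximum is 32 for $\varphi(K)=1$, 28 for $\varphi(K)=2$ and 24 for $\varphi(K)=4,6$. All other $K$ allow at most 22. We construct vacua attaining the three maxima for every such $K$, and check their modular invariance.

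## 1 Introduction

Few curved four-dimensional string backgrounds can be solved exactly. One of them is the Nappi-Witten pp-wave [2], the WZW model on the Heisenberg group $H_4$, which has a free field realization [3,4]. Strings with integral light-cone momentum ${\cal F}$ move freely in its transverse plane, while strings with fractional ${\cal F}$ are confined.

The product $H_4\times CY_3$ has 4 supercharges. Hikida and Sugawara [1] doubled this number by a GSO projection that ties the fractional part of ${\cal F}$ to the $U(1)_R$-charge of a rational ${\cal N}=2$ internal theory. The momentum is then quantized in units of $1/K$ for an integer $K$, which we call the *order* of the vacuum. Kunitomo later made these 8 supercharges manifest in the hybrid formalism [5]. The construction gives 8 as a lower bound. The example with more supercharges worked out in [1], $H_6\times T^4$ with 24, has six non-compact dimensions.

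In this paper we find how far the enhancement can go with a compact internal theory. We keep the kinematics of [1] and its way of counting the number $N$ of supercharges, but allow any compact unitary ${\cal N}=(1,1)$ internal theory. The definitions are in sections 2.2 and 3.1. Our results are the following.

**(A)** *The non-zero values taken by $N$ are exactly $2,4,\dots,28$ and $32$. Every value up to 28 occurs at $K=3$. The value 32 occurs at $K=2$, where confined strings are present.*

**(B)** *The largest $N$ at order $K$ is given by the table below.*

| $\varphi(K)$ | $K$ | largest $N$ |
|---|---|---|
| 1 | 1, 2 | 32 |
| 2 | 3, 4, 6 | 28 |
| 4, 6 | 5, 7, 8, 9, 10, 12, 14, 18 | 24 |
| $\geq 8$ | all others | at most 22 |

The closest classification known to us is that of Sadri and Sheikh-Jabbari [6]. They showed that the ten-dimensional parallelizable NS-NS pp-waves preserve 16, 18, 20, 22, 24 or 28 supercharges. The type II pp-waves with 26 and 32 supercharges found in [7,8] carry RR flux.

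Several ingredients come from earlier work. The world-sheet consequences of extended supersymmetry are due to Banks and Dixon [9], and an $AdS_3$ version was given in [11]. The extra enhancement at $K=2$ has the same group-theoretic origin as that of $\mathbf C^4/\mathbf Z_K$ [12]. Our examples use asymmetric [13] and quasicrystalline [14] orbifolds.

Section 2 recalls the free field realization and defines the vacua. In section 3 we find all their supercharges, prove the bounds and give the examples. Section 4 checks one-loop consistency, and section 5 contains some discussion. The lattices needed for 24 supercharges are constructed in the appendix.

## 2 Super Nappi-Witten Model on a Null Circle

### 2.1 Free Field Realization

We follow the conventions of [1]. The free bosons $X^\pm,Z,Z^*$ and free fermions $\psi^\pm,\psi,\psi^*$ realize the $H_4$ currents as [3]

$$
J=i\partial X^-,\quad F=i\partial X^+,\quad P=(i\partial Z+\psi^+\psi)e^{iX^+},\quad P^*=(i\partial Z^*-\psi^+\psi^*)e^{-iX^+}. \tag{2.1}
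$$

Their superpartners are $\psi^-$, $\psi^+$, $\psi e^{iX^+}$ and $\psi^*e^{-iX^+}$. For the right-movers we use the same formulas with the multiplets of $Z$ and $Z^*$ exchanged. The world-sheet supercurrent is

$$
G=\psi^+i\partial X^-+\psi^-i\partial X^++G^{\rm tr}, \tag{2.2}
$$

where "tr" refers to the $Z$-plane together with the internal theory.

Let ${\cal J}$ and ${\cal F}$ be the zero modes of $J$ and $F$. As in the enhanced vacua of [1], we take

$$
{\cal F}=\bar{\cal F}\in\tfrac1K\mathbf Z,\qquad h\equiv{\cal J}-\bar{\cal J}\in\mathbf Z. \tag{2.3}
$$

Since $P$ is single-valued, $Z$ has monodromy $e^{-2\pi i{\cal F}}$. It has no zero mode when ${\cal F}\notin\mathbf Z$, which is why those strings are confined. We set $\zeta=e^{2\pi i/K}$.

### 2.2 Definition of the Vacua

A vacuum of order $K$ is specified by two pieces of data.

**1. The internal theory.** This is a unitary ${\cal N}=(1,1)$ SCFT ${\cal X}$ with $c=\bar c=9$, a unique vacuum and a discrete spectrum, such that $\mathbf R^{3,1}\times{\cal X}$ is a modular invariant type II background. We write ${\cal T}=\mathbf C\times{\cal X}$ for the transverse theory.

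As usual in type II theory, the fields of ${\cal T}$ fall into four classes on each side. These are the even and odd NS classes $0,v$ and the two R classes $s,c$. They are self-conjugate and have the fusion rules and monodromies of $SO(8)_1$.

**2. The twist.** This is a symmetry $g$ of ${\cal T}$ with $g^K=1$. It fixes both supercurrents, preserves the classes, and sends $Z\to\zeta^{-1}Z$. We require level matching: the GSO-allowed states of the $g$-twisted sector have spins in $\frac1K\mathbf Z$.

Level matching is the consistency condition for a cyclic orbifold [13]. It lets $g$ act on each $g^r$-twisted sector ${\cal T}_r$ so that $g^K=1$ and, on GSO-allowed states,

$$
e^{2\pi i(L_0^{\rm tr}-\bar L_0^{\rm tr})}=g^r. \tag{2.4}
$$

Let ${\cal L}_r$ be the Fock space of $X^\pm,\psi^\pm$ with ${\cal F}=\bar{\cal F}=r/K$, $h\in\mathbf Z$ and ${\cal J}+\bar{\cal J}\in\mathbf R$. Apart from ghosts and the ordinary GSO projection, the state space of the vacuum is

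$$
{\cal H}=\bigoplus_{r\in\mathbf Z}\big({\cal L}_r\otimes{\cal T}_r\big)\Big|_{\zeta^hg=1}. \tag{2.5}
$$

This is the orbifold of ${\cal L}\times{\cal T}$ by $\zeta^hg$, where ${\cal L}=\bigoplus_{r\in K\mathbf Z}{\cal L}_r$ describes a null circle. The currents (2.1) and their superpartners are invariant, so the full $H_4$ algebra acts on both sides.

Three comments will clarify the definition.

**1.** The enhanced vacua of [1] are of this form. There ${\cal X}$ is the Gepner model ${\cal M}/\mathbf Z_K$, and $g$ combines the rotation with the quantum symmetry of that orbifold. The sector ${\cal T}_r$ contains the states of ${\cal M}$ with $U(1)_R$-charge $r/K$ mod 1.

**2.** The form (2.5) is dictated by (2.3). Take a modular invariant theory with these currents and momenta, and orbifold it by $e^{2\pi i{\cal F}}$. The twisted sectors are generated by the weight-zero field $e^{iX^+}$, and the result has ${\cal F},h\in\mathbf Z$. Every exponential of ${\cal L}$ is then local with respect to all fields, and so belongs to the theory. Hence the theory factorizes as ${\cal L}\times{\cal T}$.

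The dual $\mathbf Z_K$ acts on ${\cal L}$ as $\zeta^h$ and fixes (2.1). It therefore equals $\zeta^hg$ with $gZ=\zeta^{-1}Z$, and orbifolding by it restores the original theory. What we assume in addition is that ${\cal T}$ is a plane times a compact unitary theory. This is our meaning of "four-dimensional".

**3.** For $K\ge2$ confined strings always occur in the physical spectrum. At $r=1$ the on-shell conditions are

$$
{\cal J}=-K\big(L_0^{\rm tr}-\tfrac12\big),\qquad \bar{\cal J}=-K\big(\bar L_0^{\rm tr}-\tfrac12\big). \tag{2.6}
$$

Together with (2.4), they imply $h\in\mathbf Z$ and $\zeta^hg=1$. Thus every GSO-allowed state of ${\cal T}_1$ gives a physical string with ${\cal F}=1/K$. The case $K=1$ is just the discrete light-cone quantization of $\mathbf R^{3,1}\times{\cal X}$.

## 3 Superstring Vacua and Their Supersymmetry

### 3.1 Space-time Supercharges

As in [1,9], a left-moving supercharge is the BRST invariant contour integral of a local weight-one field $e^{-\phi/2}{\cal O}$. Here ${\cal O}$ is a holomorphic Ramond matter field, by which we mean that its right-moving part is the identity. Right-moving supercharges are treated in the same way.

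Let $V,S,C$ be the spaces of holomorphic fields of weight $1/2$ in the classes $v,s,c$ of the untwisted theory ${\cal T}$. We bosonize $\psi^\pm=e^{\pm iH_0}$. The GSO projection pairs $e^{iH_0/2}$ with the class $s$ and $e^{-iH_0/2}$ with the class $c$.

A holomorphic field has $\bar{\cal F}=\bar{\cal J}=0$. By (2.3) it lies in the sector $r=0$ and carries a factor $e^{ijX^+}$ with $j\in\mathbf Z$, which has weight zero.

The weight of ${\cal O}$ must be $5/8$. The longitudinal fermions contribute at least $1/8$. The transverse theory contributes at least $1/2$, because $(G_0^{\rm tr})^2=L_0^{\rm tr}-\frac12$. Both bounds are therefore saturated, and ${\cal O}$ is a combination of

$$
e^{iH_0/2}\,s\,e^{ijX^+}\quad(s\in S),\qquad e^{-iH_0/2}\,\chi\,e^{ijX^+}\quad(\chi\in C). \tag{3.1}
$$

These fields are annihilated by the positive modes of $G$ and, by unitarity, by $G_0^{\rm tr}$. In view of (2.2), BRST invariance reduces to $j\,\psi_0^+{\cal O}=0$. This is automatic for the first type and requires $j=0$ for the second. Imposing $\zeta^hg=1$, we obtain the complete list

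$$
\begin{aligned}
{\cal S}_j(s)&=\oint e^{-\phi/2}e^{iH_0/2}\,s\,e^{ijX^+}, & gs&=\zeta^{-j}s,\\
{\cal Q}(\chi)&=\oint e^{-\phi/2}e^{-iH_0/2}\,\chi, & g\chi&=\chi .
\end{aligned}\tag{3.2}
$$

The weights and fusion rules give

$$
s(z)s'(0)\sim \frac{(s,s')}{z},\qquad \chi(z)\chi'(0)\sim\frac{(\chi,\chi')}{z},\qquad s(z)\chi(0)\sim \frac{s\cdot\chi}{z^{1/2}},
$$

with $s\cdot\chi\in V$. Up to cocycle phases, the algebra is then

$$
\begin{aligned}
\{{\cal Q}(\chi),{\cal Q}(\chi')\}&=(\chi,\chi')\,{\cal J},\\
\{{\cal S}_j(s),{\cal S}_k(s')\}&=(s,s')\,\delta_{j+k,0}\,{\cal F},\\
\{{\cal Q}(\chi),{\cal S}_j(s)\}&=\oint e^{-\phi}\,(s\cdot\chi)\,e^{ijX^+}.
\end{aligned}\tag{3.3}
$$

In the second line we changed picture and dropped a total derivative for $j+k\ne0$. The two-point forms are non-degenerate, so none of the charges is BRST trivial. We call the ${\cal Q}$ *dynamical* and the ${\cal S}$ *kinematical*.

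For each eigenvector $s$ of $g$, the integer $j$ is fixed modulo $K$. The resulting tower of charges has a single spinor polarization, and its currents differ by powers of the local field $e^{iKX^+}$. The same towers exist in the vacua of [1], where one charge from each is counted. We do likewise. With $C^g$ the invariant part of $C$, the number of supercharges is

$$
N=N_L+N_R,\qquad N_L=\dim S+\dim C^g. \tag{3.4}
$$

Every element of $C$ is a sum of states with helicity $\frac12[\psi_0,\psi_0^*]=\pm\frac12$. The two eigenspaces $C_\pm$ are preserved by $g$ and exchanged by conjugation. We can therefore write

$$
N_L=d+2n,\qquad d=\dim S,\qquad n=\dim C_-^g, \tag{3.5}
$$

and similarly $N_R=\bar d+2\bar n$.

This count agrees with all three cases treated in [1]. Taking $(d,n)=(2,0)$, $(2,1)$ or $(8,2)$ on both sides gives 4, 8 or 24. The number $2(n+\bar n)$ of dynamical supercharges involves no convention about towers.

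### 3.2 Bounds on the Supersymmetry

We proceed in four steps. The first two recover results of [9], in a form that will let us follow the action of $g$.

**1. The dimension $d$ is 0, 2, 4 or 8.**

The elements of $V$ are free fermions, and they include $\psi$ and $\psi^*$. Their zero modes generate a Clifford algebra and exchange $S$ with $C$. Hence $\dim C=d$ and $2n\le d$.

Suppose $d>0$ and take a non-zero hermitian $s\in S$. It is also a free fermion, for which the classes $v$ and $c$ are Ramond sectors. Its zero mode exchanges $V$ with $C$ and squares to a non-zero constant. Hence $\dim V=d$, and in particular $d\geq2$.

Now $S$ is a module for the even Clifford algebra on $d$ generators. Its dimension $d$ must then be a multiple of $2^{\lfloor(d-1)/2\rfloor}$, which leaves $d=2,4,8$. This is the usual argument for normed trialities [16].

**2. If $d=\bar d=8$, then ${\cal X}$ is a torus.**

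Let $\psi^a$ be a hermitian orthonormal basis of $V$, with superpartners $j^a$. These form a supercurrent algebra, $[j_0^a,\psi_0^b]=if^{abc}\psi_0^c$, with real $f^{abc}$.

The operator $j^a_0=\{G_0^{\rm tr},\psi_0^a\}$ vanishes on $S\oplus C$. So does $f^{abc}\psi^c_0$, whose square is $\frac12\sum_c(f^{abc})^2$. It follows that $f^{abc}=0$. The eight superfields are free, and they exhaust $c=12$.

When this holds on both sides, ${\cal X}$ is a theory of six free superfields with discrete momenta. Locality and modular invariance make these momenta an even self-dual lattice $\Gamma$ of signature $(6,6)$ [17]. The symmetry $g$ permutes them, and so induces an isometry $\theta=(\theta_L,\theta_R)$ of $\Gamma$. Since $g$ fixes $G^{\rm tr}$, the rotation $\theta_L$ is also its action on the space $V_{\cal X}\subset V$ of internal fermions.

**3. For $d=8$, the action of $g$ on $C_-$ determines $\theta_L$.**

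Here $S\oplus C$ is the irreducible Clifford module. Since $g$ preserves chirality, it acts on $V$ by an element of $SO(8)$. By Schur's lemma its action on $S\oplus C$ is a spin lift times a scalar. The scalar is $\pm1$ because two-point functions are preserved. Thus $g$ acts as an element of $Spin(8)$ commuting with the helicity.

Under $Spin(2)\times SU(4)$ we have $C_-=\mathbf 4_{-1/2}$, $V_{\cal X}=\mathbf 6_0$ and $\psi^*\in\mathbf 1_{-1}$. Therefore

$$
\Lambda^4C_-\cong\psi^*\otimes\psi^*,\qquad \Lambda^2C_-\cong\psi^*\otimes V_{\cal X}.
$$

Let $\lambda_1,\dots,\lambda_4$ be the eigenvalues of $g$ on $C_-$. Exactly $n$ of them equal 1. Since $g\psi^*=\zeta\psi^*$, we find

$$
\lambda_1\lambda_2\lambda_3\lambda_4=\zeta^2, \tag{3.6}
$$

$$
{\rm Spec}\,\theta_L=\{\zeta^{-1}\lambda_I\lambda_J:\ I<J\}. \tag{3.7}
$$

Conversely, every solution of (3.6) defines an element of the maximal torus of $Spin(8)$ with these eigenvalues. Equation (3.6) shows that

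$$
n=4\ \Rightarrow\ K\le2,\qquad\qquad n=3\ \Rightarrow\ K\ge3. \tag{3.8}
$$

Suppose further that $\bar d=8$. By (3.7) and its right-moving counterpart, $\zeta^{-1}$ is an eigenvalue of $\theta$ with multiplicity at least $\binom n2+\binom{\bar n}2$. The characteristic polynomial of $\theta$ has integer coefficients and degree 12, so all primitive $K$-th roots of unity occur with the same multiplicity. This gives

$$
\varphi(K)\left[\binom n2+\binom{\bar n}2\right]\le12. \tag{3.9}
$$

**4. The upper bounds in (A) and (B).**

By step 1, $N_L$ is even and at most 16. Moreover, $N_L\geq10$ requires $d=8$.

The value $N=30$ would need $\{n,\bar n\}=\{4,3\}$, which contradicts (3.8). The value $N=32$ needs $K\le2$, and then (3.7) gives $\theta=\zeta\cdot{\rm id}$.

Now let $K\ge3$. Then $N_L,N_R\le14$, so $N\le28$. If $N\ge24$, both $N_L$ and $N_R$ are at least 10. Hence $d=\bar d=8$ and (3.9) applies.

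- For $N\ge26$ we have $n+\bar n\ge5$. The bracket in (3.9) is at least 4, so $\varphi(K)\le3$ and $K=3,4,6$.
- For $N=24$ we have $n+\bar n=4$. The bracket is at least 2, so $\varphi(K)\le6$.

This proves all the restrictions stated in (A) and (B).

### 3.3 Vacua Attaining the Bounds

Choose a Narain lattice $\Gamma$ with a symmetry $\theta=(\theta_L,\theta_R)$. On each side choose a quadruple $\lambda$ of $K$-th roots of unity obeying (3.6) and (3.7). We orient each six-plane, which amounts to choosing the GSO chirality, so that $\lambda$ is a spin lift of the rotation. For even $K$ we also require

$$
(p,\theta^{K/2}p)\in2\mathbf Z\qquad\text{for all }p\in\Gamma. \tag{3.10}
$$

Section 4.1 shows that such data always satisfy level matching. They therefore define a vacuum with

$$
N=16+2(n+\bar n). \tag{3.11}
$$

**1. 32 supercharges.** Take $K=2$, any $\Gamma$, $\theta=-1$, and $\lambda=(1,1,1,1)$ on both sides. Condition (3.10) holds because $\Gamma$ is even. Then $n=\bar n=4$ and $N=32$. Sixteen of these supercharges are dynamical, compared with four in [1]. For $K=1$ we take $\theta=1$ instead.

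**2. 28 supercharges.** For $K=3,4,6$, take three two-tori with a $\mathbf Z_K$ symmetry and rotate each through $2\pi/K$. The quadruple is $\lambda=(1,1,1,\zeta^2)$ on both sides. For even $K$ we have $\theta^{K/2}=-1$, so (3.10) holds. Then $n=\bar n=3$ and $N=28$.

**3. Every even number from 16 to 28.** For a root lattice $A$, let

$$
\Gamma(A)=\{(x,y)\in A^*\oplus A^*:\ x-y\in A\},
$$

with norm $x^2-y^2$. This lattice is even and self-dual, and the Weyl group acts on $x$ and $y$ separately.

Take $K=3$ and $\Gamma=\Gamma(A_2)^{\oplus3}$. Each of the three left and three right planes can be rotated independently by a power of $\omega=e^{2\pi i/3}$. Hence any quadruple of cube roots of unity with product $\omega^2$ is allowed on either side. We use

$$
\lambda=(\omega,\omega,\omega,\omega^2),\quad(1,\omega,\omega^2,\omega^2),\quad(1,1,\omega,\omega),\quad(1,1,1,\omega^2). \tag{3.12}
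$$

These give $n=0,1,2,3$, so (3.11) takes all even values from 16 to 28. The vacuum with 26 supercharges rotates three internal planes on the left and one on the right.

**4. Fewer than 16 supercharges.** Keep the twists (3.12), and let ${\cal X}$ be the orbifold of the same torus by a $\mathbf Z_3$ generator $\gamma$ that leaves $Z$ fixed. On each side $\gamma$ is described by (3.6) and (3.7) with $\zeta$ replaced by 1. We choose its two quadruples independently from

$$
(\omega,\omega,\omega^2,\omega^2),\qquad(1,\omega,\omega,\omega),\qquad(1,1,\omega,\omega^2). \tag{3.13}
$$

The compatibility of $g$ with $\gamma$ is checked in section 4.1.

Each choice rotates at least one plane. The $\gamma$-twisted sectors thus have positive weight on both sides and contain no chiral fields. So $C_-$ is the $\gamma$-invariant subspace of its toroidal counterpart, and $d=0,2,4$ respectively.

Restricting (3.12) to the first $d/2$ entries gives any $n$ from 0 to $d/2$. Hence $N_L$ and $N_R$ independently take the values $0,2,4,6,8$. This completes (A).

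**5. 24 supercharges for $\varphi(K)=4,6$.** For each of these eight orders, the appendix constructs a pair $(\Gamma,\theta)$ obeying (3.10). On each side its eigenvalues are $\zeta^{\pm1},\mu^{\pm1},\mu^{\pm1}$, where $\mu$ is a $K$-th root of unity that depends on the side. The quadruple

$$
\lambda=(1,1,\zeta\mu,\zeta\mu^{-1})
$$

solves (3.6) and (3.7). Hence $N\ge24$, and the upper bound gives equality. This completes (B).

We add two comments.

**1.** The confined strings of the $K=2$ vacuum are easy to count. The twist has 64 fixed points and makes all eight transverse bosons antiperiodic. It shifts the light-cone classes $v,c$ to $s,0$, whose characters add up to that of eight antiperiodic fermions. The zero-point energies cancel, and (2.6) gives

$$
{\rm Tr}_{{\cal F}=1/2}\;x^{-{\cal J}}\,\bar x^{-\bar{\cal J}}=64\left|\prod_{m\ge1}\left(\frac{1+x^{2m-1}}{1-x^{2m-1}}\right)^{8}\right|^2 .
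$$

The 64 ground states are annihilated by all sixteen dynamical supercharges. They distinguish this vacuum from the flat one with $K=1$, where fermion zero modes make every degeneracy a multiple of 256.

**2.** The GSO condition of [1] is necessary for a dynamical supercharge. Write an invariant element of $C_-$ as $e^{-iH_1/2}\Sigma$, where $i\partial H_1=\psi\psi^*$. By [10], the weight-$3/8$ field $\Sigma$ equals $e^{i\sqrt3H_2/2}$, and $I=-\sqrt3\,i\partial H_2$ is the $U(1)_R$-current of an ${\cal N}=2$ algebra. Locality of ${\cal Q}$ with NS vertex operators then says that the charge of $\psi^+\psi^-+\psi\psi^*+I$ is odd. This is the condition imposed in [1]. For $n\ge2$ it holds for several different currents $I$ at once.

## 4 One-Loop Partition Functions

### 4.1 Level Matching in the Transverse Sector

We use the following standard facts about a Narain symmetry $\theta$ with $\theta^K=1$ [13,14]. If $K$ is odd or (3.10) holds, $\theta$ lifts without a shift to a symmetry of the CFT whose $K$-th power is 1. The momenta in its twisted sector are the projections of $\Gamma$ onto the fixed space of $\theta$. A complex boson twisted by $t\in[0,1)$ contributes $\frac12t(1-t)$ to the weight.

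Let $g$ act on the left-moving $SO(8)$ weights $w$ as $e^{2\pi i\delta\cdot w}$. Its eigenvalues on $V$ and $C$ are $K$-th roots of unity, and these weights generate $D_4^*$. Hence $K\delta\in D_4$, that is, the $K\delta_i$ are integers with even sum.

Write $\delta_i=t_i+m_i$ with $0\le t_i<1$ and $m_i\in\mathbf Z$. Up to oscillator levels, which lie in $\frac1K\mathbf Z$, a state of ${\cal T}_1$ with momentum $(k_L,k_R)$ has

$$
\begin{aligned}
L_0^{\rm tr}-\tfrac12-\tfrac12k_L^2&=\tfrac12(w+\delta)^2+\tfrac12\sum_it_i(1-t_i)-\tfrac12\\
&=\tfrac12(w^2-1)+w\cdot\delta+\tfrac12\sum_i\delta_i+\sum_it_im_i+\tfrac12\sum_im_i(m_i-1).
\end{aligned}\tag{4.1}
$$

For GSO-allowed weights $w^2$ is odd, so every term in the last line belongs to $\frac1K\mathbf Z$. The same is true on the right.

The momentum is $k=\frac1K\sum_{a=0}^{K-1}\theta^ap$ with $p\in\Gamma$. Therefore

$$
K(k_L^2-k_R^2)=\sum_{a=0}^{K-1}(p,\theta^ap). \tag{4.2}
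$$

The terms $a$ and $K-a$ are equal. The term $a=0$ is even, and so is the term $a=K/2$ by (3.10). Thus $\frac12(k_L^2-k_R^2)\in\frac1K\mathbf Z$, which proves level matching.

For the vacua built from (3.13), we must also check the group $\mathbf Z_3\times\mathbf Z_3$ generated by $g$ and $\gamma$. The lattice $\Gamma(A_2)$ describes the $SU(3)_1$ model, and a chiral rotation by $\omega$ is a cyclic permutation matrix in $SU(3)$. Conjugate these matrices into the maximal tori. Apart from the symmetric rotation of $Z$, the generators then act by commuting order-three shifts $\Delta_1,\Delta_2$ of the combined boson and fermion lattices.

The conditions for such a shift orbifold are $3\Delta_i^2\in2\mathbf Z$ and $3\Delta_1\cdot\Delta_2\in\mathbf Z$ [13]. The calculation above applies to each of $g$, $\gamma$ and $g\gamma$. It shows that $3\Delta_1^2$, $3\Delta_2^2$ and $3(\Delta_1+\Delta_2)^2$ are all even, and the required conditions follow.

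### 4.2 Modular Invariance of the Full Amplitude

Let ${\bf F}$ be the space-time fermion number, and define the GSO-projected blocks

$$
Z_{r,l}(\tau)={\rm Tr}_{{\cal T}_r}\,(-1)^{\bf F}g^l\,q^{L_0^{\rm tr}-\frac12}\,\bar q^{\bar L_0^{\rm tr}-\frac12},\qquad q=e^{2\pi i\tau}.
$$

By level matching they are periodic in $r$ and $l$ modulo $K$, and they obey

$$
Z_{r,l}(\tau+1)=Z_{r,l+r}(\tau),\qquad Z_{r,l}(-1/\tau)=Z_{l,-r}(\tau). \tag{4.3}
$$

The longitudinal oscillators cancel against the ghosts. We regulate the zero modes by inserting $e^{-2\pi i(\xi{\cal J}-\bar\xi\bar{\cal J})}$, and write the projection in (2.5) as $\frac1K\sum_l(\zeta^hg)^l$. The block $Z_{r,l}$ is then multiplied by

$$
e^{2\pi ih\,{\rm Re}\,y}\;e^{-2\pi({\cal J}+\bar{\cal J})\,{\rm Im}\,y},\qquad y=\frac{r\tau+l}{K}-\xi .
$$

The Wick-rotated integral over ${\cal J}+\bar{\cal J}$ gives $\delta({\rm Im}\,y)$. The sum over $h$ gives a periodic delta function of ${\rm Re}\,y$, which extends $l$ to all integers. Up to a constant, the integrand with respect to $d^2\tau/\tau_2^2$ is

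$$
{\cal Z}(\tau,\xi)=\tau_2\sum_{r,l\in\mathbf Z}\delta^{(2)}\!\left(\frac{r\tau+l}{K}-\xi\right)Z_{r,l}(\tau). \tag{4.4}
$$

Under $\tau\to\tau+1$ the terms are relabelled by $l\to l+r$. Under $(\tau,\xi)\to(-1/\tau,\xi/\tau)$ they are relabelled by $(r,l)\to(l,-r)$, and the factor $|\tau|^2$ from the delta function cancels the change of $\tau_2$. Thus (4.4) is modular invariant.

The same relabellings work before the spin structures are summed, with their usual permutation. The check therefore does not rely on supersymmetric cancellations.

## 5 Discussions

The 8 supercharges of [1] arise when the twist fixes one complex spinor on each side. We have seen that it can fix as many as four while the internal theory stays compact and confined strings remain in the spectrum. Two relations limit the possibilities. Equation (3.6) excludes 30 supercharges, and (3.9) bounds the order when $N\ge24$.

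The values 26 and 32 do not contradict the supergravity classification [6]. The vacuum with 26 supercharges rotates left- and right-movers through different angles, so it is not a geometric background of that kind. At $K=2$, three complex spinors on each side are invariant under the continuous rotation of all four transverse planes, as in the supergravity wave with 28 supercharges. The fourth has eigenvalue $\zeta^2$, and survives only because ${\cal F}$ is quantized in half-integers.

Two-dimensional asymmetric orbifolds can gain supercharges from twisted sectors, and can even have more than 32 [15]. The twist $g$ cannot do this here, since its twisted sectors have $\bar{\cal F}\ne0$ and contain no holomorphic fields.

Our statements concern perturbative vacua of finite order, with supercharges given by chiral world-sheet currents. For $\varphi(K)\ge8$ we have proved only the bound $N\le22$, and the exact maximum remains open. It would also be interesting to know which of the new vacua have holographic duals.

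## Appendix A  Narain Lattices for 24 Supercharges

We construct even self-dual lattices of signature $(6,6)$ with an isometry $\theta$ whose left and right rotation angles are

$$
\frac{2\pi}{K}\,(b,a,a\,;\;b,a',a'),\qquad\gcd(b,K)=1. \tag{A.1}
$$

The signs of the angles are immaterial. The positive and negative invariant planes serve as the left- and right-moving directions. Replacing $\theta$ by a power coprime to $K$ sets $b=1$ and preserves (3.10). This gives the form used in section 3.3.

Our main tool is the twisting of a lattice by a unit, as in [19]. Let $u$ be a self-adjoint integral endomorphism of a lattice $L$ with determinant $\pm1$. Write $L(u)$ for $L$ with the form $(ux,y)$. It has the same dual lattice as $L$, and the sign of the form is reversed where $u<0$. Isometries commuting with $u$ remain isometries. If $u=\rho+\rho^{-1}$ for an isometry $\rho$, then $L(u)$ is even.

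**1. $K=7,9$.** Take $A=A_6$ or $E_6$ respectively. Its Weyl group contains an element $\rho$ whose eigenvalues are the six primitive $K$-th roots of unity. On $\Gamma(A)$ put

$$
\theta=(\rho,\rho),\qquad \sigma=(\rho,\rho^2),\qquad u=\sigma+\sigma^{-1}.
$$

The eigenvalues of $u$ are the roots of $x^3+x^2-2x-1$ or of $x^3-3x+1$, so $u$ is a unit. The twist of $\Gamma(A)$ by $u$ is therefore even and self-dual.

The two planes of angle $2\pi k/K$ now have the signs of $\cos(2\pi k/K)$ and $-\cos(4\pi k/K)$. For $K=7$ this gives the angles $(2,1,1;2,3,3)$. For $K=9$ it gives $(1,2,2;1,4,4)$.

**2. $K=5$.** Let $\rho$ be a Coxeter element of $A_4$. Then $u=\rho+\rho^{-1}$ satisfies $u^2+u=1$ and is a unit. The even lattice $L=A_4\oplus A_4(u)$ has signature $(6,2)$, and its negative plane has angle $4\pi/5$. The isometry $(\rho,\rho)$ acts trivially on $L^*/L\cong\mathbf Z_5^2$.

By Nikulin's criterion [18, Corollary 1.12.3], an even lattice of signature $(t_+,t_-)$ embeds primitively in the even self-dual lattice of signature $(6,6)$ if $t_\pm\le6$ and its discriminant group has fewer than $12-t_+-t_-$ generators. Here $2<4$, so the criterion applies. An isometry acting trivially on $L^*/L$ extends by the identity on the orthogonal complement. The resulting angles are $(2,1,1;2,0,0)$.

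**3. $K=10,14,18$.** Replace $\theta$ by $-\theta$ in the cases $K=5,7,9$. The form (A.1) is preserved. The new isometry has $\theta^{K/2}=-1$, so (3.10) holds.

**4. $K=8$.** On $\mathbf Z^4$ let $\rho:e_1\to e_2\to e_3\to e_4\to-e_1$, and put $u=1+\rho+\rho^{-1}$. The eigenvalues of $u$ are $1\pm\sqrt2$. The lattice

$$
M=\mathbf Z^4\oplus\mathbf Z^4(u)\oplus\mathbf Z^4(-1)
$$

is odd and self-dual. The isometry $\theta=(\rho,\rho,1)$ has angles $(3,1,1;3,0,0)$.

Put $w=(1,1,1,1)$, so that $uw=(1,3,3,1)$. The vector $W=(w,w,w)$ satisfies $(W,x)\equiv(x,x)$ mod 2 for all $x\in M$, and $W^2=4+8-4=8$. If $M_0$ is the even sublattice of $M$, it follows that

$$
\Gamma=M_0\cup(M_0+W/2)
$$

is even and self-dual. It is preserved by $\theta$, because $(\theta W-W)/2=(-e_1,-e_1,0)$ has norm 2.

Finally, $(p,\theta^4p)=-(p,p)-2|p_3|^2$, where $p_3\in\mathbf Z^4\cup(\mathbf Z+\frac12)^4$ is the third component. Since $|p_3|^2$ is an integer, (3.10) holds.

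**5. $K=12$.** The integer $2\times2$ matrices $Y$ with norm $2\det Y$ form an even self-dual lattice of signature $(2,2)$. Let $\theta$ act on it by $Y\to B_4YB_3$, where $B_m\in SL(2,\mathbf Z)$ has order $m$. Its eigenvalues are the four primitive twelfth roots of unity. The two invariant planes are definite with opposite signs, so the angles are $(a;b)$ with $\{a,b\}=\{1,5\}$.

Next realize $D_4$ as the Hurwitz quaternions with norm $2|x|^2$, so that $D_4^*=(1+i)^{-1}D_4$. Let $\rho(x)=ix\varpi$, where $\varpi$ is a unit of order three. Its angles are $(1,5)$. The map $\rho^3$ is left multiplication by $-i$, which acts trivially on $D_4^*/D_4$. Hence $(\rho,\rho^4)$ preserves $\Gamma(D_4)$, with angles $(1,5;4,4)$.

The direct sum of the two lattices has angles $(b,a,a;b,4,4)$. We have $(p,\theta^6p)=-(p,p)-2y^2$, where $y\in D_4^*$ is the right-moving component in $\Gamma(D_4)$. Since $y^2$ is an integer, (3.10) holds.

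## References

[1] Y. Hikida and Y. Sugawara, "Superstring vacua of 4-dimensional pp-waves with enhanced supersymmetry," hep-th/0207124.

[2] C. R. Nappi and E. Witten, Phys. Rev. Lett. 71 (1993) 3751, hep-th/9310112.

[3] E. Kiritsis and C. Kounnas, Phys. Lett. B320 (1994) 264; E. Kiritsis, C. Kounnas and D. Lüst, hep-th/9404114.

[4] E. Kiritsis and B. Pioline, "Strings in homogeneous gravitational waves and null holography," hep-th/0204004.

[5] H. Kunitomo, "Hybrid superstrings in NS-NS plane waves," hep-th/0303039.

[6] D. Sadri and M. M. Sheikh-Jabbari, "String theory on parallelizable pp-waves," hep-th/0304169.

[7] J. Michelson, "A pp-wave with 26 supercharges," hep-th/0206204.

[8] M. Blau, J. Figueroa-O'Farrill, C. Hull and G. Papadopoulos, "A new maximally supersymmetric background of IIB superstring theory," hep-th/0110242.

[9] T. Banks and L. J. Dixon, "Constraints on string vacua with space-time supersymmetry," Nucl. Phys. B307 (1988) 93.

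[10] T. Banks, L. J. Dixon, D. Friedan and E. Martinec, Nucl. Phys. B299 (1988) 613.

[11] A. Giveon and A. Pakman, "More on superstrings in $AdS_3\times{\cal N}$," hep-th/0302217.

[12] B. E. W. Nilsson and C. N. Pope, Class. Quant. Grav. 1 (1984) 499; O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, arXiv:0806.1218.

[13] C. Vafa, Nucl. Phys. B273 (1986) 592; K. S. Narain, M. H. Sarmadi and C. Vafa, Nucl. Phys. B288 (1987) 551.

[14] J. A. Harvey, G. Moore and C. Vafa, Nucl. Phys. B304 (1988) 269; Z. K. Baykara, H.-C. Tarazi and C. Vafa, "The quasicrystalline string landscape," arXiv:2406.00129.

[15] I. Florakis, I. García-Etxebarria, D. Lüst and D. Regalado, "2d orbifolds with exotic supersymmetry," arXiv:1712.04318.

[16] J. C. Baez, "The octonions," math/0105155.

[17] K. S. Narain, Phys. Lett. B169 (1986) 41.

[18] V. V. Nikulin, "Integral symmetric bilinear forms and some of their applications," Math. USSR Izv. 14 (1980) 103.

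[19] C. T. McMullen, "K3 surfaces, entropy and glue," J. Reine Angew. Math. 658 (2011) 1.
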